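# Global Synchronization in Coupled Sine Circle Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which parts of the devil's staircase of a lattice of coupled sine circle maps attract every initial condition. The phases are real variables, coupled through any averaging matrix with spectral gap $\gamma$. On and below the critical line, we prove that all orbits synchronize exponentially if the winding number is irrational, or equals $p/q$ with $q\gamma\ge100$. Thus, however weak the coupling and however large the lattice, only finitely many Arnold tongues can fail to be globally attracting. On the critical line the criterion is sharp up to its constant: for reversible coupling, every tongue with $q\gamma\le1/100$ contains parameters with orbits that do not synchronize. For a ring of $N$ sites with coupling $\epsilon$, the threshold denominator is of order $N^2/\epsilon$. The main tool is a Lyapunov function built from cross-ratios.

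PACS number(s): 05.45.Xt, 05.45.Ra

---

Extended systems made of many identical oscillators often settle into a state in which all the oscillators move in step. Coupled map lattices are among the simplest models of this behaviour. One may ask whether the synchronized state survives small perturbations, or whether the system reaches it from an arbitrary configuration. We address the second question for lattices of sine circle maps.

The single map is
$$f(y)=y+\Omega-\frac{K}{2\pi}\sin2\pi y . \tag{1}$$
For $0\le K\le1$ it is an increasing homeomorphism of $\mathbb R$, with a winding number $\rho$. For $K>0$, each rational value $p/q$ (always in lowest terms, with $q\ge1$) is taken on an interval of $\Omega$, its Arnold tongue. At $K=1$ the tongues fill a set of full measure and form the complete devil's staircase [3,4].

Chatterjee and Gupte [1] studied the ring
$$x_{t+1}(i)=(1-\epsilon)f(x_t(i))+\frac\epsilon2\big[f(x_t(i+1))+f(x_t(i-1))\big]. \tag{2}$$
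They carried out a linear stability analysis of its synchronized periodic solutions. They also found numerically that these solutions reproduce the tongues and the staircase of the single map.

We treat the more general system
$$x_{t+1}=F(x_t),\qquad F(x)(i)=\sum_{j=1}^NW_{ij}f(x(j)). \tag{3}$$
The matrix $W$ has nonnegative entries, unit row sums, and a stationary probability vector $\nu$ with positive entries. Put $\bar u=\sum\nu_iu(i)$ and $\|u\|^2=\sum\nu_iu(i)^2$. Let $\mu$ be the norm of $W$ on the vectors with $\bar u=0$. We assume throughout that
$$\gamma=1-\mu^2>0 .$$
We call $W$ reversible if $\nu_iW_{ij}=\nu_jW_{ji}$, in which case $\mu$ is the second largest modulus of an eigenvalue. The ring is reversible, with $\mu=\max_{0<r<N}|1-\epsilon+\epsilon\cos(2\pi r/N)|$. For fixed $0<\epsilon<1$ and large $N$, this gives $\gamma\sim4\pi^2\epsilon/N^2$.

We follow the phases as real numbers, so reduction modulo 1 acts on all sites together. This is the smooth system to which the linearization in Ref. [1] applies. Reducing each site separately to $[0,1)$, as the equations of Ref. [1] are written, gives a discontinuous system. Our global theorems are not claimed for that system, but Section V proves a local result for it.

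Let $m_t$ and $M_t$ be the smallest and largest components of $x_t$, and let $d_t=M_t-m_t$ be the spread. An orbit *synchronizes* if $d_t\to0$. The lattice is *globally synchronizing* if every orbit does.

The linear theory now covers higher spatial periods [2,5] and general graphs [6]. The general global criterion known to us is the Lipschitz condition $\mu\sup|f'|<1$ of Jost and Joy [6]; see also Earn and Levin [7]. Here it reads $(1+K)\mu<1$. For any $K>0$ it fails on large rings. At $K=1$ it fails for every $N\ge6$ and every $0<\epsilon<1$. Order preservation, which we also use, has given rigorous results on a different notion of synchronization in driven Frenkel–Kontorova chains [8]. We know of no earlier global criterion that relates the denominator of the winding number to the spectral gap.

**Theorem 1.** *Let $0\le K\le1$. Suppose that $\rho$ is irrational, or that $\rho=p/q$ with $q\gamma\ge100$.*

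*(a) For every $x_0\in\mathbb R^N$ there is a $\theta$ such that $\max_i|x_t(i)-f^t(\theta)|\to0$ exponentially.*

*(b) If $\rho$ is irrational, then $\limsup t^{-1}\log d_t\le\log\mu$, the rate of the linear theory.*

*(c) For all parameters in a neighbourhood of $(\Omega,K)$, every orbit synchronizes exponentially. When $K=1$, this neighbourhood extends above the critical line.*

**Theorem 2.** *Let $K=1$, let $W$ be reversible, and let $q\gamma\le1/100$. Then the tongue $p/q$ contains an open interval of $\Omega$ on which the lattice is not globally synchronizing.*

**Theorem 3.** *Let $K=1$ and $0<\epsilon<1$. The ring (2) is globally synchronizing for every $N$ if and only if $\Omega$ does not lie in the interior of a tongue.*

The paper has six sections. Section I treats coupled shift maps in a way that survives the nonlinearity. Section II proves Theorem 1, and Section III proves Theorems 2 and 3. Section IV deals with higher spatial periods, and Section V with sitewise reduction modulo 1. Section VI summarizes the results and what remains open.

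## I. Analysis for the shift map lattice

We start with $K=0$. Write $\mathbf 1=(1,\dots,1)$ and $V(x)=\|x-\bar x\mathbf 1\|$. For fixed $W$, this quantity is comparable to the spread. Since $V(x_{t+1})\le\mu V(x_t)$, the shift map lattice is globally synchronizing. For $K>0$ the same argument loses a factor $1+K$ at each step, which gives the Lipschitz condition.

A more flexible argument compares the lattice with one orbit $\zeta_t=\zeta_0+t\Omega$ of the single map. Let $u_t=(x_t-\zeta_t)_+$ and $v_t=(\zeta_t-x_t)_+$. Convexity gives $u_{t+1}\le Wu_t$ and $v_{t+1}\le Wv_t$ componentwise. Neither vector need decay, but the product of their norms must. The following estimate is of the kind used in proofs of Cheeger's inequality.

**Lemma 1.** *If $u$ and $v$ have disjoint supports, then*
$$\|Wu\|\,\|Wv\|\le(1-\gamma/2)\,\|u\|\,\|v\|. \tag{4}$$

*Proof.* Splitting off the mean and using the Cauchy–Schwarz inequality gives
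$$\|Wu\|^2\le\bar u^2+\mu^2(\|u\|^2-\bar u^2)\le\big(\mu^2+\gamma\,\nu(\operatorname{supp}u)\big)\|u\|^2 .$$
The same holds for $v$. The two supports have total weight at most 1, so the geometric mean of the two factors is at most $\mu^2+\gamma/2=1-\gamma/2$. ∎

For the nonlinear map we need convex substitutes for $(y-\zeta_t)_+$ and $(\zeta_t-y)_+$ that $f$ increases very little on average. Cross-ratios provide them.

## II. Global stability analysis for the coupled circle map lattice

### A. The cross-ratio inequality

For $y_1<y_2<y_3<y_4$ put
$$[y_1,y_2,y_3,y_4]=\frac{(y_2-y_1)(y_4-y_3)}{(y_3-y_1)(y_4-y_2)} .$$
An increasing map $g$ whose Schwarzian derivative $Sg=-2\sqrt{g'}\,(1/\sqrt{g'})''$ is nonpositive on $(y_1,y_4)$ does not increase this quantity [9, Ch. IV]. The next lemma is an explicit form, uniform in $K$, of Świątek's cross-ratio inequality [4].

**Lemma 2.** *For $0\le K\le1$ there is a 1-periodic measure $\omega$ on $\mathbb R$, of mass $A\le12\log2$ per period, such that*
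$$[f(y_1),f(y_2),f(y_3),f(y_4)]\le e^{\omega((y_1,y_4))}\,[y_1,y_2,y_3,y_4]. \tag{5}$$
*At $K=1$ one may take $\omega$ to consist of a mass $\log16$ at each integer.*

*Proof.* Let $s(y,y')$ be the mean of $f'$ over $[y,y']$. Under $f$ the cross-ratio is multiplied by
$$D=\frac{s(y_1,y_2)\,s(y_3,y_4)}{s(y_1,y_3)\,s(y_2,y_4)} .$$
We have $f'=\alpha^2+\beta^2\sin^2\pi y$, with $\alpha^2=1-K$ and $\beta^2=2K$.

We first show that on any interval $J$ the maximum of $\sin^2\pi y$ is at most four times its mean. Suppose $J$ lies between consecutive points of $\mathbb Z+\frac12$. By translating and reflecting we may take $J=[r\ell,\ell]$, with $0<\ell\le\frac12$ and $-1\le r<1$. Concavity gives $|\sin\pi y|\ge(|y|/\ell)\sin\pi\ell$ on $J$. The mean is therefore at least $\frac13(1+r+r^2)\sin^2\pi\ell\ge\frac14\sin^2\pi\ell$. Any other interval can be cut at the points of $\mathbb Z+\frac12$ into such pieces, each with maximum 1.

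The same bound follows for $f'$. Hence $D\le16$ for every quadruple.

Now suppose $(y_1,y_4)$ contains no integer. Define $g$ by $g'=(\alpha+\beta|\sin\pi y|)^2$. Between consecutive integers, $1/\sqrt{g'}$ is the reciprocal of a positive concave function. It is therefore convex, and $Sg\le0$.

Put $\psi=\log(f'/g')$. On any subinterval of $(y_1,y_4)$, the mean of $f'$ lies between $e^{\inf\psi}$ and $e^{\sup\psi}$ times the mean of $g'$, where the extrema are taken over $(y_1,y_4)$. Thus $\log D\le2(\sup\psi-\inf\psi)$.

For $K=0$ or $1$ we have $\psi=0$. Otherwise $\psi=\log[(1+r^2)/(1+r)^2]$ with $r=\beta|\sin\pi y|/\alpha$. As a function of $r$, this takes values in $[-\log2,0]$ and is monotone on each side of $r=1$. Its total variation over a period of $y$ is thus at most $4\log2$. The measure
$$\omega=2|d\psi|+\log16\sum_{k\in\mathbb Z}\delta_k$$
has the required properties. ∎

### B. Reference orbits

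We choose an increasing sequence $(z_j)_{j\in\mathbb Z}$, and write $z_j(t)=f^t(z_j)$. We require constants $\kappa>0$, $\eta$ and $B$ such that, for all $j,t,t_0,n$,
$$\kappa\le z_{j+1}(t)-z_j(t)\le1, \tag{6}$$
$$\sum_{t=t_0}^{t_0+n-1}\omega\big((z_j(t),z_{j+3}(t))\big)\le\eta n+B . \tag{7}$$

*Rational case.* Let the $z_j$ be all the lifts of one periodic orbit, so that $z_{j+q}=z_j+1$ and $f(z_j)=z_{j+p}$. Then (6) holds. In $q$ consecutive steps, the index $j+tp$ runs through all residues modulo $q$. The intervals $(z_j,z_{j+3})$ cover each point at most three times, so these $q$ terms of (7) add up to at most $3A$. We may take $\eta=3A/q$ and $B=3A$.

*Irrational case.* By the theorems of Denjoy for $K<1$ [9] and Yoccoz for $K=1$ [10], there is an increasing homeomorphism $h$ with $h(y+1)=h(y)+1$ and $h\circ f=h+\rho$. Take $z_j=h^{-1}(j/L)$, with an integer $L\ge4$. Then (6) follows from the uniform continuity of $h$.

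An irrational rotation is uniformly equidistributed. Hence, in $n$ consecutive steps, any point of the circle is covered by $(z_j(t),z_{j+3}(t))$ at most $4n/L+O(1)$ times, uniformly in the point, $j$ and $t_0$. Integrating against $\omega$ gives (7) with $\eta=4A/L$. This is as small as we please.

Under either hypothesis of Theorem 1 we can therefore arrange
$$\sigma:=(1-\gamma/2)\,e^{2\eta}<1 . \tag{8}$$
In the rational case this holds because $2\eta\le72\log2/q<50/q\le\gamma/2$.

### C. Decay of the spread

Since $f$ is increasing and $W$ averages,
$$f(m_t)\le m_{t+1}\le M_{t+1}\le f(M_t). \tag{9}$$
The compact intervals $f^{-t}([m_t,M_t])$ are thus nested. A common point $\theta$ satisfies $f^t(\theta)\in[m_t,M_t]$ for all $t$. For part (a) of Theorem 1 it remains to show that $d_t\to0$ exponentially.

By (9), the index $\max\{j:z_j(t)\le m_t\}$ is nondecreasing in $t$, and the index $\min\{j:z_j(t)\ge M_t\}$ is nonincreasing. The first never exceeds the second, so both are eventually constant. Thus there are $a$, $b$ and $t_0$ such that
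$$z_a(t)\le m_t<z_{a+1}(t),\qquad z_{b-1}(t)<M_t\le z_b(t)\qquad(t\ge t_0). \tag{10}$$

Fix a final time $T\ge t_0$ with $d_T>0$, and let $c=(m_T+M_T)/2$. Define two orbits of the single map by their values at time $T$:
$$\zeta^+_T=\max\{c,z_{b-2}(T)\},\qquad \zeta^-_T=\min\{c,z_{a+2}(T)\},\qquad\zeta^\pm_t=f^{t-T}(\zeta^\pm_T).$$
For $t_0\le t\le T$ they satisfy
$$\zeta_t^-\le\zeta_t^+,\qquad z_{b-2}(t)\le\zeta_t^+<z_b(t),\qquad z_a(t)<\zeta_t^-\le z_{a+2}(t).$$

For $y\le z_b(t)$ and $y\ge z_a(t)$ respectively, put
$$\phi_t(y)=\frac{(y-\zeta_t^+)_+\,\big(z_{b+1}(t)-z_b(t)\big)}{\big(z_b(t)-\zeta_t^+\big)\big(z_{b+1}(t)-y\big)},\qquad
\chi_t(y)=\frac{(\zeta_t^--y)_+\,\big(z_a(t)-z_{a-1}(t)\big)}{\big(\zeta_t^--z_a(t)\big)\big(y-z_{a-1}(t)\big)} . \tag{11}$$
Both functions take values in $[0,1]$. Both are convex, since each is the positive part of a convex Möbius function. Where they lie strictly between 0 and 1, they are the cross-ratios
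$$[\zeta_t^+,y,z_b(t),z_{b+1}(t)]\qquad\text{and}\qquad[z_{a-1}(t),z_a(t),y,\zeta_t^-].$$
Lemma 2 therefore gives
$$\phi_{t+1}(f(y))\le e^{\omega_t^+}\phi_t(y),\qquad\chi_{t+1}(f(y))\le e^{\omega_t^-}\chi_t(y), \tag{12}$$
where $\omega_t^+=\omega((z_{b-2}(t),z_{b+1}(t)))$ and $\omega_t^-=\omega((z_{a-1}(t),z_{a+2}(t)))$. The values 0 and 1 are preserved exactly, so (12) holds for them too.

Set $u_t(i)=\phi_t(x_t(i))$ and $v_t(i)=\chi_t(x_t(i))$. Jensen's inequality and (12) give
$$0\le u_{t+1}\le e^{\omega_t^+}Wu_t,\qquad0\le v_{t+1}\le e^{\omega_t^-}Wv_t .$$
Since $\zeta_t^-\le\zeta_t^+$, the vectors $u_t$ and $v_t$ have disjoint supports. Applying Lemma 1 at each step, and then (7), we obtain
$$\|u_T\|\,\|v_T\|\le e^{2B}\sigma^{T-t_0}. \tag{13}$$

By (6) and (10), we have $M_T-\zeta_T^+\ge\min\{d_T/2,\kappa\}$. At $y=M_T$, each factor in the denominator of $\phi_T$ is at most 2. Thus some component of $u_T$ is at least $(\kappa/4)\min\{d_T/2,\kappa\}$. The same holds for $v_T$. Hence
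$$\Big(\min_i\nu_i\Big)\frac{\kappa^2}{16}\,\min\{d_T/2,\kappa\}^2\le e^{2B}\sigma^{T-t_0}.$$
None of the constants depends on $T$. By (8), this proves part (a).

At $K=1$ we have $A=\log16$, and the same proof needs only $q\gamma\ge34$.

### D. The rate and the passage above the critical line

Let $y\in[z_j,z_{j+1})$. Apply Lemma 2 $n$ times to $(y,y+\delta,z_{j+2},z_{j+3})$, divide by $\delta$, and let $\delta\to0$. With (6) and (7) this gives
$$\sup\,(f^n)'\le6\kappa^{-2}e^{\eta n+B}. \tag{14}$$

The identity $V(x)^2=\frac12\sum_{i,j}\nu_i\nu_j(x(i)-x(j))^2$ shows that
$$V(x_{t+1})\le\mu\max_{[m_t,M_t]}|f'|\;V(x_t).$$
For fixed $n$, the first $n$ iterates of a nearly uniform configuration stay close to an orbit of $f$. Therefore
$$V(F^nx)\le\big(\mu^n\sup\,(f^n)'+o(1)\big)V(x). \tag{15}$$
The error tends to zero, uniformly in $x$, as $V(x)\to0$ and the parameters approach the given ones. Combining part (a) with (14) and (15), and letting $n\to\infty$, gives $\limsup t^{-1}\log d_t\le\log\mu+\eta$. In the irrational case $\eta$ is arbitrary, which proves part (b).

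For part (c), note that $\mu\le1-\gamma/2$, so $\mu e^\eta<1$ by (8). By (14) and (15) there are $n$ and $\delta>0$ such that $V(x)\le\delta$ implies $V(F^nx)\le V(x)/2$, for all nearby parameters.

For any parameters, $V(Fx)\le\mu(V(x)+|K|/2\pi)$. Hence, for $|K|\le2$, every orbit enters the set $\{V\le1/(1-\mu)\}$. This set is compact modulo $x\mapsto x+\mathbf 1$.

At the given parameters, part (a) shows that each point of this set reaches $\{V<\delta\}$ in finite time. The same time works for nearby points and nearby parameters. A finite subcover gives one neighbourhood of $(\Omega,K)$ that works for all points. This completes the proof of Theorem 1. ∎

Maps with positive topological entropy accumulate on the irrational points of the critical line [11]. Part (c) thus gives globally attracting synchronized dynamics of positive entropy on every ring, at every coupling $0<\epsilon<1$.

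## III. Analysis for the low-order tongues

In this section $\rho=p/q$. We write $\hat f=f^q-p$ and $G=F^q-p\mathbf 1$ for the two return maps.

### A. An obstruction to global synchronization

Transverse instability of a synchronized orbit does not by itself rule out global synchronization, since the orbits that leave it might synchronize elsewhere. A topological argument is needed.

**Lemma 3.** *Let $0\le K\le1$ and let $W$ be reversible. Suppose $\hat f$ has a fixed point $\theta_*$ whose multiplier $\Lambda=\hat f'(\theta_*)$ satisfies $\Lambda\mu^q>1$. Then some orbit does not synchronize.*

*Proof.* Let $R$ be the range of $W$, and let $n=\dim R$. The space $R$ contains $\mathbf 1$ and is invariant under $F$ and $G$.

The map $F$ is injective on $R$. Indeed, if $x,y\in R$ and $F(x)=F(y)$, then $f(x)-f(y)\in\ker W=R^\perp$. Hence
$$\sum_i\nu_i\big(f(x(i))-f(y(i))\big)\big(x(i)-y(i)\big)=0,$$
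which forces $x=y$. The map $F$ is also proper on $R$, because $F-W$ is bounded and $W$ is invertible on $R$. From now on we work in $R$.

The derivative of $G$ at $\theta_*\mathbf 1$ is the self-adjoint operator $\Lambda W^q$. Let $P$ be the orthogonal projection onto its eigenspaces with eigenvalues of modulus greater than 1. Let $\lambda>1$ be the least such modulus, and put $P'=I-P$. The rank of $P$ is at least 2, since $\Lambda$ and one of $\pm\Lambda\mu^q$ are among these eigenvalues.

Fix $0<\delta<(\lambda-1)/4$. Choose a closed ball about $\theta_*\mathbf 1$ on which $\|DG-\Lambda W^q\|\le\delta$. If $x,y$ lie in this ball and $\|P'(x-y)\|\le\|P(x-y)\|$, then
$$\|P(Gx-Gy)\|\ge(\lambda-2\delta)\|P(x-y)\|,\qquad\|P'(Gx-Gy)\|\le(1+2\delta)\|P(x-y)\| .$$
The cone condition is thus preserved, and a nonzero difference in the cone grows geometrically. It follows that $P'$ is injective on the compact set $Y_0$ of points whose forward orbits stay in the ball. Hence $Y_0$ has topological dimension at most $n-2$.

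Let $Y$ be the set of points whose $G$-orbits converge to $\theta_*\mathbf 1$. It lies in the union of the compact sets $G^{-k}(Y_0)$, each of which embeds in $Y_0$. A countable union of closed sets of dimension at most $n-2$ has dimension at most $n-2$, and a set of such dimension cannot disconnect $\mathbb R^n$ [12, Theorems III 2 and IV 4]. Therefore $R\setminus Y$ is connected.

Let $U_-$ be the set of $x$ for which all components of $G^kx$ lie strictly below $\theta_*$ for some $k$. Define $U_+$ in the same way, with "above". These sets are open, and they are disjoint by (9). They contain the fixed points $(\theta_*\mp1)\mathbf 1$, which are not in $Y$.

If $x$ belongs to neither set, then $\min G^kx\le\theta_*\le\max G^kx$ for all $k$. If such an orbit synchronizes, then $x\in Y$. So if every orbit synchronized, $U_-$ and $U_+$ would disconnect $R\setminus Y$, a contradiction. ∎

### B. A uniform bound on the multiplier

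Let $K=1$, and choose $\Omega$ so that $f^q(0)=p$. This is the superstable point of the tongue. Label the lifted orbit of 0 as $(z_j)$, with $z_0=0$.

**Lemma 4.** *At this parameter, $\hat f$ has a fixed point with multiplier $\Lambda\ge128/127$.*

*Proof.* The map $\hat f$ fixes $z_0$ and $z_1$ and has zero derivative at both. It therefore has a fixed point between them. The lifted orbit of this point interlaces with $(z_j)$. Label the two orbits together as $(w_k)$, with $w_{2j}=z_j$. Then $f(w_k)=w_{k+2p}$ and $w_{k+2q}=w_k+1$.

*Step 1: a product formula.* For $y_1<y<y_2$ put
$$\Gamma_f(y_1,y,y_2)=\frac{f'(y)\,s(y_1,y_2)}{s(y_1,y)\,s(y,y_2)} .$$
This is the factor by which $f$ multiplies one minus the cross-ratio, in the limit where the two middle points merge. It is multiplicative under composition, and it is at least 1 for maps with nonpositive Schwarzian derivative.

Put $\Gamma_j=\Gamma_f(w_{2j},w_{2j+1},w_{2j+2})$. Each $\Gamma_j$ is at least 1. The map $f$ permutes each of the three families of intervals involved, so each family of mean slopes has product 1 over a period. The multiplier of the orbit of $w_1$ is thus
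$$\Lambda=\prod_{j\bmod q}\Gamma_j\ge\max\{\Gamma_0,\Gamma_{-1}\}. \tag{16}$$

*Step 2: the gain at the critical point.* For $0<y<1$,
$$Sf(y)=-2\pi^2\Big(\frac2{\sin^2\pi y}-1\Big)\le-\frac2{y^2}.$$
The Schwarzian derivative of $y^2$ is $-3/(2y^2)$. By the chain rule, $f(y)=H(y^2)$ with $SH\le0$. Computing $\Gamma$ for $y^2$, and using the oddness of $f-\Omega$ on the negative side, we get
$$\Gamma_0\ge\frac2{1+w_1/w_2},\qquad\Gamma_{-1}\ge\frac2{1+w_{-1}/w_{-2}} . \tag{17}$$

*Step 3: one of these two ratios stays away from 1.* We use the shortest-interval argument of Świątek and Herman [4,13]. Let $\ell_k=w_{k+1}-w_k$, and let
$$c_k=[w_k,w_{k+1},w_{k+2},w_{k+3}]=\frac{\ell_k}{\ell_k+\ell_{k+1}}\cdot\frac{\ell_{k+2}}{\ell_{k+1}+\ell_{k+2}} .$$
By Lemma 2, $c_{k+2p}\le c_k$ unless $k\equiv-1$ or $-2\pmod{2q}$. In those cases $c_{k+2p}\le16c_k$.

The step $k\mapsto k+2p$ cycles through each parity class modulo $2q$, and each class contains one exceptional index. So $c_{k'}\le16c_k$ whenever $k$ and $k'$ have the same parity.

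If $\ell_{k'+1}$ is minimal, then $c_{k'}\ge1/4$. Hence $c_k\ge1/64$ throughout one parity class. If this class is even, then $1-w_{-1}/w_{-2}\ge c_{-2}\ge1/64$. If it is odd, then $1-w_1/w_2\ge c_{-1}\ge1/64$. In either case (16) and (17) give $\Lambda\ge128/127$. ∎

*Proof of Theorem 2.* If $q\gamma\le1/100$, then $\mu>0.99$, and
$$\mu^q\ge1-\frac{q\gamma}{1+\mu}>1-\frac1{199}>\frac{127}{128}.$$
Thus $\Lambda\mu^q>1$ at the superstable point. The periodic orbit is hyperbolic, so both it and this inequality persist for nearby $\Omega$. Lemma 3 applies. ∎

### C. Lattices of arbitrary size

*Proof of Theorem 3.* Irrational winding numbers are covered by Theorem 1, so let $\rho=p/q$. Since $f^q$ is strictly increasing in $\Omega$, the parameter lies in the interior of its tongue exactly when $\hat f(y)-y$ takes both signs.

Suppose first that $\hat f(y)\ge y$ for all $y$; the opposite sign is treated in the same way. Any $G$-orbit is confined between two fixed points of $\hat f$. By (9), its minimum is nondecreasing, with a limit $m$. Every limit point $y$ of the orbit then satisfies $\min G^ky=m$ for all $k$.

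Since $\mu<1$, all large powers of $W$ have positive entries. If $y\ne m\mathbf 1$, this gives $\min G^ky>\hat f^k(m)\ge m$ for large $k$, a contradiction. Hence the orbit synchronizes.

Now suppose that $\hat f(y)-y$ takes both signs. Being analytic and periodic, it has a zero $\theta_*$ where it passes from negative to positive. The multiplier there satisfies $\Lambda\ge1$.

If $\Lambda=1$, then $\hat f''(\theta_*)=0$ and $\hat f'''(\theta_*)\ge0$, so $S\hat f(\theta_*)\ge0$. This is impossible, because $Sf<0$ away from the critical points. Thus $\Lambda>1$. On the ring, $\mu\to1$ as $N\to\infty$, so Lemma 3 applies for all large $N$. ∎

## IV. Analysis for higher spatial periods

Under the hypotheses of Theorem 1, there are no nonuniform periodic solutions of any spatial period, stable or unstable. In the other direction, the orbits found in Lemma 3 may form a set of measure zero. We now show that weak enough coupling gives open sets of orbits that do not synchronize. For a fixed tongue this is the familiar persistence from the uncoupled limit [14]. The point here is that the bound is uniform over the staircase.

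**Proposition 1.** *There is an absolute constant $c_0>0$ with the following property. Let $K=1$ and $f^q(0)=p$, and let $\epsilon_*=\max_i(1-W_{ii})$ satisfy $q\epsilon_*\le c_0$. Then there are disjoint nondegenerate closed intervals $I_-,I_+$ such that $G$ maps each of the $2^N$ boxes $\prod_iI_{\pm}$ into itself.*

*Proof.* Use the critical orbit $(z_j)$ of Section III B. At most two residues $j$ modulo $q$ have an integer in $(z_j,z_{j+3})$. The argument of Step 3 therefore gives $[z_j,z_{j+1},z_{j+2},z_{j+3}]\ge2^{-10}$ for all $j$.

Configurations that start in $[z_0,z_1]^N$ remain in $[z_0(t),z_1(t)]^N$. On this interval put
$$\xi_t(y)=\frac{y-z_0(t)}{z_1(t)-z_0(t)},\qquad\phi_t(y)=[z_0(t),y,z_1(t),z_2(t)].$$
The preceding bound implies $2^{-10}\xi_t\le\phi_t\le\xi_t$. Since $\phi_t$ is convex and takes values in $[0,1]$,
$$\phi_{t+1}(x_{t+1}(i))\le\phi_{t+1}\big(f(x_t(i))\big)+\epsilon_* .$$

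Once in each period, $z_0(t)$ is an integer. On $[0,1]$ we have $y^3\le f(y)-f(0)\le7y^3$. At that step, therefore, $\phi_{t+1}\circ f\le C_1\phi_t^3$ with $C_1=7\cdot2^{30}$. At the other steps, Lemma 2 gives $\phi_{t+1}\circ f\le\phi_t$, with at most one exception, which costs a factor 16.

Suppose that $\phi_0(x_0(i))\le\delta$ and $q\epsilon_*\le\delta/64$. The value at site $i$ is then at most $32\delta$ before the cubic step. After a full period it is at most
$$16\big(C_1(32\delta)^3+q\epsilon_*\big).$$
For a small absolute constant $\delta<2^{-11}$, this is at most $\delta$. Take $c_0=\delta/64$ and $I_-=\{\phi_0\le\delta\}$.

The mirror-image argument, applied to $[z_{-1}(t),z_0(t),y,z_1(t)]$, gives $I_+$. The two intervals lie on opposite sides of the midpoint of $[z_0,z_1]$, so they are disjoint. ∎

On the ring, $\epsilon_*=\epsilon$. Choose a pattern of signs with least spatial period $k$ dividing $N$. Brouwer's theorem, applied to the $k$-periodic configurations in its box, gives a periodic solution of spatial period $k$. Thus every such period occurs in every tongue with $q\epsilon\le c_0$.

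For the mean-field coupling $W_{ij}=(1-\epsilon)\delta_{ij}+\epsilon/N$ we have $\epsilon_*\le\gamma$. The order $1/\gamma$ in Theorem 1 therefore cannot be improved for general networks, even if one asks only that almost every orbit synchronize.

## V. Sitewise reduction modulo 1

Consider the map of $[0,1)^N$ obtained by applying $F$ and then taking the fractional part at each site. Simulations of this discontinuous system show spatiotemporal intermittency [15].

Its orbits agree with the fractional parts of orbits of $F$ as long as $(m_t,M_t]$ contains no integer. A quasiperiodic orbit comes arbitrarily close to the discontinuity, so linear stability alone does not show that it attracts. Below the critical line, it does attract most nearby configurations.

**Proposition 2.** *Let $0\le K<1$, and let $\rho$ be irrational. There are $\delta,C>0$ such that the following holds for every $x$ with spread $d\le\delta$. For all $\tau\in[0,1]$ outside a set of measure at most $Cd$, the reduced orbit of $x+\tau\mathbf 1$ equals $F^t(x+\tau\mathbf 1)$ modulo 1 for all $t$. In particular, it synchronizes.*

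*Proof.* By unique ergodicity, $n^{-1}\log(f^n)'$ converges uniformly to a constant. The constant is zero, since $\int_0^1(f^n)'=1$. Choose $\lambda\in(\mu,1)$ and $\eta>0$ with $\lambda e^\eta<1$.

The Jacobian of $F$ has nonnegative entries, and $DF(x_t)\mathbf 1\ge(\min_{[m_t,M_t]}f')\,\mathbf 1$. Work in blocks of $n$ steps, as in (15), with $n$ large and $\delta$ small. Uniformly in $\tau$, we obtain
$$d_t\le C_2\lambda^td,\qquad DF^t(x+\tau\mathbf 1)\,\mathbf 1\ge C_2^{-1}e^{-\eta t}\,\mathbf 1 .$$

As $\tau$ runs over $[0,1]$, the minimum $m_t$ increases by exactly 1, with slope at least $C_2^{-1}e^{-\eta t}$. An integer can lie in $(m_t,M_t]$ only if $m_t$ is at most $C_2\lambda^td$ below an integer. This happens for a set of $\tau$ of measure at most $C_2^2(\lambda e^\eta)^td$. Summing over $t$ proves the claim. ∎

By Fubini's theorem, the synchronizing configurations fill all but a fraction $O(d)$ of the tube of width $d$ about the diagonal.

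## VI. CONCLUSIONS

The Arnold tongues and the devil's staircase, which Chatterjee and Gupte found for the linearly stable synchronized solutions, describe the limiting behaviour of every orbit of the lattice (3), apart from finitely many tongues in each unit interval of $\Omega$. Up to the critical line, the exceptional tongues have $q<100/\gamma$. On the critical line, for reversible coupling, every tongue with $q\le1/(100\gamma)$ is exceptional.

For a large ring at $K=1$, the largest exceptional denominator is therefore of order $N^2/\epsilon$. The number of exceptional tongues per unit interval is of order $N^4/\epsilon^2$. The frequencies that synchronize rings of every size are exactly those outside the interiors of the tongues. They form an uncountable set, which has measure zero by Ref. [4].

We have not optimized the constants, and we have proved the matching lower bound only at $K=1$. For the ring, we have not determined the threshold at which the non-synchronizing orbits first have positive measure. The global dynamics of the sitewise reduced system also remains open.
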